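\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sampling Forests and Matroid Bases\\ in Polylogarithmically Many Broadcast Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a random forest of a weighted graph, or a random basis of any sparse
matroid on its edges, can be sampled in polylogarithmically many rounds of the
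Broadcast Congested Clique. Anari and Haqi (2026) proved this for spanning trees,
using negative dependence and effective resistances. Neither is available for
general matroids. Our result follows from a theorem about every distribution with a
log-concave generating polynomial: if the rank is $k$ and the weights are held
privately by any number of parties, then polylogarithmically many rounds and
$\widetilde O(k)$ bits of total communication suffice to draw a sample. No
estimates of the marginals are assumed.
\end{abstract}

\section{Introduction}

A matroid with positive weights $w_e$ on its elements defines a distribution on
bases,
\[
  \Pr[X]\propto\prod_{e\in X}w_e ,
\]
and likewise on independent sets. Random spanning trees are the best known
example. Others are random forests, forests with a given number of edges, unions of
disjoint spanning trees, and minimally rigid graphs. Spanning trees are exceptional
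in this list, because a determinant counts them. Counting forests is already
\#P-hard.

In the sequential setting the exception turned out not to matter. Every matroid has
a log-concave generating polynomial, and this property alone gives an efficient
sampler \cite{ALOV2,BH}. The sampler exchanges one element at a time, so its number
of steps is at least the rank.

Distributed sampling has so far been understood only in the exceptional case.
Pemmaraju, Roy, and Sobel \cite{PRS} sampled spanning trees in
$\widetilde O(n^{0.657})$ rounds of the Congested Clique. Anari and Haqi \cite{AH}
reduced this to polylogarithmically many rounds, even in the Broadcast Congested
Clique (BCC), where a node must send the same message to everyone. For forests we
know of no earlier BCC bound better than the $\widetilde O(n)$ rounds needed to
broadcast the whole graph. We show that here, too, log-concavity is enough.

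\subsection{Our Contribution}

Let $\mathcal M$ be a matroid, known to all nodes, on the edges of the complete
graph on $n$ nodes. For $\rho\ge1$, call it \emph{$\rho$-sparse} if the edges inside
every node set $S$ have rank at most $\rho|S|$. The graphic matroid, its
truncations, and the bicircular matroid are $1$-sparse. The union of $\rho$ graphic
matroids and the rigidity matroid in dimension $\rho$ are $\rho$-sparse.

\begin{theorem}[\textbf{Main Result}]\label{thm:main}
Let $\mathcal M$ be $\rho$-sparse, and let the input graph $G$ have edge weights in
$\{1,\dots,U\}$. In
\[
  \rho\cdot\log^{O(1)}(nU/\varepsilon)
\]
BCC rounds one can sample, within total variation distance $\varepsilon$, a basis of
the restriction of $\mathcal M$ to the edges of $G$, with probability proportional
to the product of its weights. The same holds for independent sets, and in
particular for the forests of $G$.
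\end{theorem}

The graph is used only to spread messages evenly over the nodes. The underlying
statement holds for every log-concave distribution, and hence for every matroid.
Its terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Blackboard version]\label{thm:board}
Let $g$ be a public log-concave polynomial in $m$ variables. Let each element $j$ of
a public set $E$ have a private weight $w_j\in\{0,\dots,U\}$, and let $w_j=0$
outside $E$. Put $L=\log(mU/\varepsilon)$. There is a blackboard protocol with
$L^{O(1)}$ rounds and $\rk(E)\cdot L^{O(1)}$ bits in total whose output is within
total variation distance $\varepsilon$ of $\mu_{1+w}$.

If each owner already knows an overestimate of the marginal of its element, and the
overestimates sum to $K$, then one round and $(K+1)L^{O(1)}$ bits suffice.
\end{theorem}

The communication is optimal up to the factor $L^{O(1)}$, since the weights can
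single out any one of $2^{\rk(E)}$ bases of a partition matroid. All exponents are
absolute constants, and we have not optimized them. Both theorems bound
communication only. As the models allow, local computation is unrestricted: the
parties evaluate $g$, and we do not claim polynomial running time.

\subsection{Related Work}

The algorithm of \cite{AH} rests on \emph{domain sparsification}, which samples from
a large ground set by looking at small random subsets of it. Given overestimates of
the marginals, Anari and Derezi\'nski \cite{AD} showed that subsets of size
polynomial in the rank $k$ suffice for all log-concave distributions; see also
\cite{ADVY}. Their subsets have size at least quadratic in $k$, which saves nothing
when $k\approx n$ and there are $n^2$ edges. Anari, Liu, and Vuong \cite{ALV}
reached size $\widetilde O(k)$ for strongly Rayleigh distributions. Anari and Haqi
combine that theorem with overestimates obtained from a spectral sparsifier
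\cite{FdV}. The second part of Theorem~\ref{thm:board} extends the size bound of
\cite{ALV}, though not its running time, to all log-concave distributions.

Two obstacles appear outside the strongly Rayleigh class. Elements can be positively
correlated \cite{HSW}, so adding elements can \emph{raise} a marginal, and the
monotonicity arguments of \cite{ALV} fail. There is also no analogue of effective
resistance from which overestimates could be read off.

We keep the idea from \cite{AD,ALV} of hiding the sample in a sparse random set, but
we do not run a walk on bases. We write the sparse set as a function of a Gaussian
vector, and we cap the influence of every element. The capped law is strongly
log-concave whether or not our guesses for the marginals are correct, so it can
always be sampled. The caps then show which guesses are too small. Capping is in the
spirit of the reweighting lemma for leverage scores of Cohen et al.~\cite{CLM}, and
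the multiplicative correction of guesses follows Clarkson \cite{Cla}.

\section{Preliminaries}\label{sec:prelim}

We describe the communication models, and then the facts that we need about
log-concave polynomials and log-concave densities. Operations on vectors are
coordinatewise, $\beta(S)=\sum_{j\in S}\beta_j$, and $|\cdot|$ is the Euclidean norm.

\subsection{Broadcast Congested Clique and the Blackboard}

\begin{definition}[BCC \cite{DKO}]
There is one machine for each of the $n$ nodes of the input graph. It knows its
incident edges and their weights. In each round, each machine sends one
$O(\log n)$-bit message to all machines.
\end{definition}

\begin{definition}[Blackboard protocol]
Each element $j\in E$ has an owner who knows $w_j$. In each round, each owner may
post a message. It decides using only $w_j$, the earlier posts, and public coins.
The output is a function of the posts and the public coins.
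\end{definition}

\subsubsection{Data Transmissions}

A random graph that is sparse in expectation can be broadcast quickly. As in
\cite{AH}, the point is that either endpoint may send an edge.

\begin{lemma}\label{lem:send}
Let $A\ge\log_2 n$. Suppose that edges are selected independently, that both
endpoints know whether an edge is selected, and that every node set $S$ contains at
most $A|S|$ selected edges in expectation. With probability at least $1-2^{-A}$, all
selected edges can be announced in $O(\log n)$ stages, with $O(A)$ edges per node in
each stage.
\end{lemma}

\begin{proof}
By a Chernoff bound, $S$ contains more than $6A|S|$ selected edges with probability
at most $2^{-6A|S|}$. The sum over nonempty $S$ is at most $2^{-A}$. In each stage,
every node with at most $24A$ unsent edges sends them and retires. All unsent edges
lie among the nodes that have not retired, so at least half of these nodes retire in
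each stage.
\end{proof}

\subsection{Log-Concave Polynomials}

Let $g(z)=\sum_X c(X)\prod_{j\in X}z_j$, where $X$ ranges over the $d$-subsets of an
$m$-element set and $c\ge0$. We call $g$ \emph{log-concave} if $g$ and each of its
nonzero iterated partial derivatives have concave logarithm on the positive orthant.
For $z>0$ define
\[
  \mu_z(X)=\frac{c(X)\prod_{j\in X}z_j}{g(z)},\qquad
  R_j(z)=\partial_j\log g(z),\qquad
  \rk(S)=\max_{c(X)>0}|X\cap S| .
\]
We discard elements of rank zero, so that $R_j>0$. The marginal of $j$ under $\mu_z$
is $z_jR_j(z)$. Hence
\begin{equation}\label{eq:marg}
  R_j(z)\le 1/z_j,\qquad \sum_{j\in S}z_jR_j(z)\le\rk(S).
\end{equation}

\begin{fact}[\cite{ALOV2,ALOV3,BH}]\label{fact:lc}
\begin{enumerate}
\item Log-concavity is preserved when each variable is replaced by a nonnegative
linear combination of new variables of its own.
\item The basis polynomial of a matroid is log-concave. For a matroid on $m_0$
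elements, so is
$\sum_{I}\binom{m_0}{|I|}^{-1}e_{m_0-|I|}(y_1,\dots,y_{m_0})\prod_{j\in I}z_j$,
where $I$ ranges over independent sets and $e_i$ is the elementary symmetric
polynomial.
\item Let $X\sim\mu_z$. Obtain $X'$ by one down-up step: delete a uniform element,
and add an element with probability proportional to $\mu_z$ of the resulting set.
Then $X'\sim\mu_z$, and $\operatorname{Var}F(X)\le\frac d2\,\E(F(X)-F(X'))^2$ for
every $F$.
\end{enumerate}
\end{fact}

The second polynomial in item 2 is the polarization \cite{BH} of the polynomial
$\sum_I y^{m_0-|I|}\prod_{j\in I}z_j$ of \cite{ALOV3}.

Put $H_{ij}=-\partial_i\partial_j\log g/(R_iR_j)$. For a vector $M\ge0$, which we
also use as a diagonal matrix, put $\norm{y}_M^2=\sum_jM_jy_j^2$.

\begin{lemma}\label{lem:H}
If $0\le M_j\le z_jR_j(z)$ for all $j$, then $\norm{HMy}_M\le\norm y_M$ and
$|(HMy)_j|\le\norm y_M$ for all $y$ and $j$.
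\end{lemma}

\begin{proof}
Concavity of $\log g$ gives $H\succeq0$, and $\partial_j^2g=0$ gives $H_{jj}=1$. Let
$P$ be the diagonal matrix of marginals. The covariance matrix of the indicator
vector of $X\sim\mu_z$ is $P-PHP$. It is positive semidefinite, so
$P^{1/2}HP^{1/2}\preceq I$, and therefore $M^{1/2}HM^{1/2}\preceq I$. This is the
first claim. For the second, $(HMy)_j^2\le H_{jj}\,y^\top MHMy\le\norm y_M^2$.
\end{proof}

For $v\ge0$ let $q_j(v)=v_jR_j(1+v)$. This is the part of the marginal of $j$ under
$\mu_{1+v}$ that is due to $v_j$.

\begin{lemma}\label{lem:compare}
Let $v=we^{-u}$ with $u\ge0$, and let $\Gamma=\sum_jq_j(w)u_j$. Then:
\begin{enumerate}
\item $\sum_jq_j(v)u_j\le\Gamma$;
\item $\dTV(\mu_{1+v},\mu_{1+w})\le\Gamma$;
\item the set $S=\{j:q_j(v)\le q_j(w)/2\}$ satisfies $\sum_{j\in S}q_j(w)\le6\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(v)=\log g(1+v)$. It is increasing and concave in $v$. It is also convex in
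$\log v$, with gradient $q(v)$. Convexity gives
$\sum_jq_j(v)u_j\le f(w)-f(v)\le\Gamma$. This proves item 1. It also gives
$\mu_{1+w}\ge e^{-\Gamma}\mu_{1+v}$ pointwise, which proves item 2. Now let $v'$ be
$v$ with its coordinates in $S$ doubled. Convexity at $w$ and concavity at $v$ give
\[
  f(w)-\Gamma+\ln2\sum_{j\in S}q_j(w)\le f(v')\le f(v)+\sum_{j\in S}q_j(v).
\]
Since $f(v)\le f(w)$, we get $(\ln2-\frac12)\sum_{j\in S}q_j(w)\le\Gamma$.
\end{proof}

\subsection{Strongly Log-Concave Densities}

\begin{fact}\label{fact:slc}
Let $\pi\propto e^{-F}$ on $\R^N$, where $F$ is $\frac12$-strongly convex and
$\nabla F$ is $2$-Lipschitz.
\begin{enumerate}
\item \textup{\cite{BGL}} A $\lambda$-Lipschitz function $f$ satisfies
$\pi(|f-\E_\pi f|>r)\le2e^{-r^2/(4\lambda^2)}$.
\item \textup{\cite{BGL}} For every density $\pi'$, the quadratic Wasserstein
distance satisfies
$\mathcal W_2^2(\pi',\pi)\le4\KL(\pi'\|\pi)\le4\,\E_{\pi'}|\nabla\log(\pi'/\pi)|^2$.
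\item \textup{\cite{VW}} Let $Y^{i+1}=Y^i-\kappa\nabla F(Y^i)+\sqrt{2\kappa}\,Z^i$,
with independent standard Gaussians $Z^i$ and $\kappa\le1/32$. Then
$\KL(Y^i\|\pi)\le e^{-\kappa i/2}\KL(Y^0\|\pi)+64\kappa N$.
\end{enumerate}
\end{fact}

\section{Distributed Sampling Algorithm}

Each owner keeps a working weight $v_j\le w_j$ and a \emph{budget} $\beta_j$, which
is its guess for an upper bound on $q_j(v)$. The algorithm has four components.
\begin{enumerate}
\item Replace $v$ by a sparse random vector, and cap the elements that exceed their
budgets (Section~\ref{sec:cap}).
\item Sample the capped law in one round (Section~\ref{sec:round}).
\item Certify that nothing is lost when no cap is active (Section~\ref{sec:cert}).
\item Move $v$ towards $w$, and after each move repair $v$ and $\beta$ until no cap
is active (Section~\ref{sec:alg}).
\end{enumerate}
Owners with $w_j=0$ stay silent. From now on $j$ ranges over the elements with
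$w_j>0$, and $v$ is zero elsewhere.

\paragraph{Parameters.}
Round $L$ up to an integer, and increase it if necessary so that it exceeds a large
constant. Set
\[
  \tau=L^{-2},\qquad\omega=L^{-4},\qquad\delta=L^{-a},\qquad
  \theta=L^{-b},\qquad\eta=\theta^{1/4},
\]
where $a$ and $b$ are large constants. We write $\Lambda$ for any factor $L^{O(1)}$
\emph{whose exponent does not depend on $a$ or $b$}. Thus $\Lambda\delta$ and
$\Lambda\eta$ can be made small. We write $\negl$ for $e^{-\Omega(L^2)}$; such a
quantity stays negligible when multiplied by $e^{O(L)}$.

Let $h=2\sqrt L$, $\varphi(y)=(y-h)_+^2$, and $\bar\varphi=\E\varphi(Z)$ for a
standard Gaussian $Z$. The unit of budget is $\beta_0=\theta\bar\varphi$, which lies
in $[e^{-4L},e^{-2L}]$.

\subsection{Sparse Weights and Caps}\label{sec:cap}

A \emph{state} is a triple $(v,\beta,s)$ with $0<v_j\le U$, with
$\beta_j=N_j\beta_0\le e^L$ for positive integers $N_j$, and with a \emph{cap level}
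$s\in[0,1]$. Give element $j$ the coordinates $Y_{j1},\dots,Y_{jN_j}$. Let $\gamma$
be the standard Gaussian measure on all $N=\sum_jN_j\le e^{O(L)}$ coordinates. Define
\[
  \xi_j(Y)=(1-\alpha)\beta_j+\alpha\theta\sum_i\varphi(Y_{ji}),\qquad
  W_j(Y)=v_j\,\xi_j(Y)/\beta_j .
\]
The algorithm uses $\alpha=1$, and then $W$ is sparse. Other values
$\alpha\in[0,1]$ appear only in the analysis. The map $Y\mapsto\sqrt{\xi(Y)}$ is
$\sqrt\theta$-Lipschitz in the Euclidean norm.

Under $\gamma$ the $W_j$ are independent with means $v_j$. Since $g$ is affine in
each variable,
\[
  \nu(dY)=\frac{g(1+W(Y))}{g(1+v)}\,\gamma(dY)
\]
is a probability measure, which we call the \emph{exact law}. For the same reason,
\begin{equation}\label{eq:exact}
  \E_\nu\,\mu_{1+W}=\mu_{1+v},\qquad
  \E_\nu R_j(1+W)=R_j(1+v),\qquad
  \E_\nu\,q_j(W)=q_j(v).
\end{equation}
So a sample from $\nu$ yields a sample from $\mu_{1+v}$. The difficulty is that
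$\log g(1+W)$ can be very sensitive to $Y$.

\begin{definition}
The \emph{capped law} of a state is $\pi(dY)\propto e^{\Phi(Y)}\gamma(dY)$, where
\begin{equation}\label{eq:Phi}
  \Phi(Y)=\min_{t\ge0}\Big\{\log g(1+We^{-t})
       +e^s\sum_j\xi_j\big(t_j+\tfrac\omega2t_j^2\big)\Big\}.
\end{equation}
At the minimizer $t$, with $R_j=R_j(1+We^{-t})$, put
\[
  x_j=\log\frac{v_jR_j}{\beta_j},\qquad
  \ell_j=e^{x_j-t_j},\qquad
  M_j=\xi_j\ell_j=W_je^{-t_j}R_j .
\]
The \emph{overflow} is $V(Y)=\big(\sum_j\xi_j(x_j-s+\tau)_+^2\big)^{1/2}$. We write
$\bar x_j=\E_\pi x_j$.
\end{definition}

The objective in \eqref{eq:Phi} is strongly convex in the coordinates $t_j$ with
$\xi_j>0$, and does not depend on the others. Its derivative in $t_j$ is
$\xi_j(e^s(1+\omega t_j)-\ell_j)$. So the minimizer is characterized by
\begin{equation}\label{eq:kkt}
  t_j=\chi(x_j-s),
\end{equation}
where $\chi(x)=0$ for $x\le0$, and $\chi(t+\log(1+\omega t))=t$ for $t\ge0$. When
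$\xi_j=0$ we take \eqref{eq:kkt} as the definition of $t_j$. By \eqref{eq:marg} we
have $R_j\le1$, and so
\begin{equation}\label{eq:bounds}
  x_j\le5L,\quad 0\le t_j\le(x_j-s)_+,\quad
  \min(e^{x_j},1)\le\ell_j\le e^{s+\tau}\le3,\quad
  0\le\chi'\le1-\tfrac\omega3,
\end{equation}
the last bound holding on the relevant range $x\le5L$. By the envelope theorem,
\begin{equation}\label{eq:grad}
  \frac{\partial\Phi}{\partial Y_{ji}}=2\alpha\theta\,(Y_{ji}-h)_+\,D_j,\qquad
  D_j=\ell_j+e^s\big(t_j+\tfrac\omega2t_j^2\big)=O(L).
\end{equation}
Differentiating \eqref{eq:kkt} shows that $D_j$, as a function of $x_j$, has
derivative $\ell_j$.

For $\xi>0$ the minimizer is locally Lipschitz in $(\xi,v)$, so we may differentiate
almost everywhere along paths. The bounds below are uniform, and they extend to
$\xi_j=0$ by continuity as $\alpha\uparrow1$.

\begin{lemma}\label{lem:sens}
Along any path of $(\xi,v)$, both $\norm{d\log R}_M$ and each $|d\log R_j|$ are at
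most
\[
  \tfrac3\omega\big(\norm{d\log\xi}_M+\norm{d\log v}_M\big).
\]
\end{lemma}

\begin{proof}
By the definition of $H$, we have $d\log R=-HMy$ with
$y=d\log\xi+d\log v-dt$. By \eqref{eq:kkt}, $dt=\chi'\cdot(d\log v+d\log R)$.
Lemma~\ref{lem:H} and \eqref{eq:bounds} give
\[
  \norm y_M\le\norm{d\log\xi}_M+\norm{d\log v}_M+(1-\tfrac\omega3)\norm y_M .
\]
Solve for $\norm y_M$ and apply Lemma~\ref{lem:H} again.
\end{proof}

Call $Y$ \emph{typical} for a state if $\norm Y_\infty\le L$ and
$|x_j(Y)-\bar x_j|\le\eta$ for all $j$.

\begin{lemma}\label{lem:reg}
The following hold for every state and every $\alpha$.
\begin{enumerate}
\item Each $x_j$, and $V$, is $\Lambda\sqrt\theta$-Lipschitz in $Y$. The gradient
$\nabla\Phi$ is $\Lambda\theta$-Lipschitz. In particular Fact~\ref{fact:slc} applies
to $\pi$.
\item $Y\sim\pi$ is typical with probability $1-\negl$. Also
$\E_\pi\xi_j^2\le e^{O(L)}$.
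\item For every set $S$, $\ \beta(\{j\in S:\bar x_j\ge-3\})=O(\rk(S))$.
\item $\beta(\{j:\bar x_j\ge s-\tau/2\})\le32\,\tau^{-2}\,\E_\pi V^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\norm{d\log\xi}_M^2=4\sum_j\ell_j(d\sqrt{\xi_j})^2\le12\theta|dY|^2$.
By Lemma~\ref{lem:sens}, $|dx_j|$ and $\norm{dx}_M$ are at most
$\Lambda\sqrt\theta|dY|$. If $x_j\ge s-\tau$, then $\ell_j\ge\frac12$ and so
$\xi_j\le2M_j$. Hence
\begin{equation}\label{eq:dV}
  |dV|\le6L\,|d\sqrt\xi|+\sqrt2\,\norm{dx}_M ,
\end{equation}
which is at most $\Lambda\sqrt\theta|dY|$. Differentiating \eqref{eq:grad} and using
$\sum_i(2\alpha\theta)^2\varphi(Y_{ji})\le4\theta\xi_j$ gives
\[
  |d\nabla\Phi|\le O(\theta L)|dY|+\sqrt{12\theta}\,\norm{dx}_M\le\Lambda\theta|dY| .
\]

(2) The $x_j$ are concentrated by item 1 and Fact~\ref{fact:slc}(1). Condition on
all coordinates except one, $y=Y_{ji}$. By \eqref{eq:grad},
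$0\le\partial\Phi/\partial y\le(y-h)_+/2$. So the conditional density of $y$, relative
to the standard Gaussian, is nondecreasing and at most $e^{(y-h)_+^2/4}$. The upper
bound gives the tail bound for $\norm Y_\infty$ and the moment bound.

(3) and (4) The monotonicity just noted gives $\E_\pi\xi_j\ge\beta_j$. By item 2 and
$\beta_j\ge e^{-4L}$, it follows that
$\E_\pi[\xi_j\mathbf 1_{\rm typical}]\ge\beta_j/2$. If $\bar x_j\ge-3$ and $Y$ is
typical, then $M_j\ge e^{-4}\xi_j$. Also $\sum_{j\in S}M_j\le\rk(S)$ by
\eqref{eq:marg}. This proves item 3. If $\bar x_j\ge s-\tau/2$ and $Y$ is typical,
then $x_j-s+\tau\ge\tau/4$. This proves item 4.
\end{proof}

\subsection{Sampling the Capped Law in One Round}\label{sec:round}

\begin{lemma}\label{lem:round}
Let $\alpha=1$, let $s$ be public, and let the owner of $j$ know $(v_j,\beta_j)$.
There is one round in which each owner posts $(j,v_j,\beta_j)$ independently, with
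probability at most $\Lambda\beta_j/\theta$, and after which the following holds.
For a random $\hat Y$ whose law is within $\negl$ of $\pi$ in total variation,
everyone knows $W(\hat Y)$, and the owner of $j$ knows $x_j(\hat Y)$ and
$t_j(\hat Y)$.
\end{lemma}

\begin{proof}
Let $\kappa=e^{-L^2}$ and $I=\lceil L^2/\kappa\rceil$. Using fresh public coins,
start from independent centered Gaussians of variance $1/(1-\kappa/2)$, and define
\[
  Y^{i+1}=(1-\kappa)Y^i+\kappa\nabla\Phi(Y^i)+\sqrt{2\kappa}\,Z^i,\qquad \hat Y=Y^I .
\]
Since $\nabla\Phi(0)=0$, Fact~\ref{fact:slc}(2) gives $\KL(Y^0\|\pi)=O(N)$.
Fact~\ref{fact:slc}(3) and Pinsker's inequality then give the claim about the law of
$\hat Y$.

The \emph{free path} of a coordinate follows the same recursion without the term
$\nabla\Phi$. It depends only on the coins. The owner of $j$ posts if one of its
$N_j$ free paths exceeds $h$ by time $I$. By \eqref{eq:grad} and induction, the
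coordinates of a silent element follow their free paths, so that element has
$\xi_j=0$ throughout. Everyone can therefore run the recursion on the posted elements
alone, and compute $W$ and $We^{-t}$ at $\hat Y$. From these, each owner computes its
own $x_j$ and $t_j$.

It remains to bound the probability $p$ that one free path exceeds $h$. The free path
is stationary. Let $J=\lceil1/(\kappa h^2)\rceil$. After the path first exceeds $h$,
each of its next $J$ values is Gaussian with conditional mean at least $h-2/h$.
Counting the expected number of values that are at least $h-2/h$ gives
\[
  pJ/2\le(I+J+1)\Pr[Y^0_{ji}\ge h-2/h].
\]
The last probability is $O(\Pr[Z\ge h+1/h])=O(h^2\bar\varphi)$. So
$p\le\Lambda\bar\varphi$, and $N_jp\le\Lambda\beta_j/\theta$.
\end{proof}

\subsection{When No Cap Is Active}\label{sec:cert}

Suppose that the caps are inactive under $\pi$. The exact law could still put most of
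its mass in a distant region where they are active. The spectral gap of the down-up
walk rules this out.

\begin{lemma}\label{lem:cert}
If $\bar x_j<s-\tau/2$ for all $j$, then $\dTV(\pi,\nu)=\negl$, and
$|q_j(v)/\beta_j-e^{\bar x_j}|\le10\eta$ for all $j$.
\end{lemma}

\begin{proof}
Let $A_0$ be the set of typical points. Define $A\supseteq A_0$ in the same way, with
$2\eta$ in place of $\eta$. On $A$ we have $t=0$, so $\pi$ and $\nu$ are proportional
there. Since $\pi(A_0)=1-\negl$,
\begin{equation}\label{eq:shell}
  \nu(A\setminus A_0)\le\negl\cdot\nu(A).
\end{equation}

We write $\nu$ as a mixture of product measures. Note that
\[
  1+W_j=\big(1+(1-\alpha)v_j\big)
     +\sum_i\frac{\alpha v_j}{N_j}\cdot\frac{\varphi(Y_{ji})}{\bar\varphi}.
\]
Split $j$ into parallel copies, one of weight $1+(1-\alpha)v_j$, and one of weight
$\alpha v_j/N_j$ for each coordinate $Y_{ji}$. Draw a set $B$ of copies from the
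resulting distribution, which is log-concave by Fact~\ref{fact:lc}(1). Given $B$, draw
the coordinates independently: with density $\varphi/\bar\varphi$ relative to the
Gaussian if their copy is in $B$, and from the Gaussian otherwise. Expanding
$g(1+W)$ shows that $Y\sim\nu$.

Consider the following $N+1$ moves $Y\to Y'$, all of which preserve $\nu$. The first
$N$ redraw one given coordinate, conditionally on $B$. The last takes a down-up step
$B\to B'$ and redraws the at most two coordinates whose law has changed. Decompose
the variance of $\mathbf 1_A$ by conditioning on $B$. Apply the Efron--Stein
inequality to the conditional variance. Apply Fact~\ref{fact:lc}(3) and Jensen's
inequality to the conditional mean. The result is
\[
  \nu(A)(1-\nu(A))\le(N+d)\max_{\text{moves}}\Pr[Y\in A,\ Y'\notin A].
\]
Whatever $Y$ is, the redrawn values lie in $[-L,L]$ with probability $1-\negl$. If
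they do and $Y\in A_0$, then $|Y-Y'|\le3L$, and so $Y'\in A$ by
Lemma~\ref{lem:reg}(1). Together with \eqref{eq:shell}, this bounds the right side by
$\negl\cdot\nu(A)$. Since $\nu(A)>0$, we get $\nu(A)=1-\negl$, and so
$\dTV(\pi,\nu)=\negl$.

By \eqref{eq:exact}, $q_j(v)/\beta_j$ is the mean of $v_jR_j(1+W)/\beta_j$ under
$\nu$. This variable is within a factor $e^{2\eta}$ of $e^{\bar x_j}\le e$ on $A$, and
it is at most $e^{5L}$ everywhere. The second claim follows.
\end{proof}

Call $(v,\beta)$ \emph{valid} if $q_j(v)\le\beta_j/e$ for all $j$.

\begin{lemma}\label{lem:valid}
If $(v,\beta)$ is valid, then the state $(v,\beta,0)$ has $e^{\bar x_j}<\frac12$ for
all $j$, and $\dTV(\pi,\nu)=\negl$.
\end{lemma}

\begin{proof}
By dominated convergence, $\max_j\bar x_j$ is a continuous function of $\alpha$. At
$\alpha=0$ we have $W=v$, and $t=0$ satisfies \eqref{eq:kkt}, so
$\max_j\bar x_j\le-1$. Whenever $\max_j\bar x_j<-\tau/2$, Lemma~\ref{lem:cert} gives
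$\max_je^{\bar x_j}\le1/e+10\eta<\frac12$. So $\max_j\bar x_j$ never reaches $-\ln2$,
and Lemma~\ref{lem:cert} applies at $\alpha=1$.
\end{proof}

Given valid budgets for $v=w$, Lemmas~\ref{lem:round} and~\ref{lem:valid} and
\eqref{eq:exact} already give a one-round sampler. It remains to find such budgets.

\subsection{Finding the Budgets}\label{sec:alg}

From now on $\alpha=1$. The next lemma bounds the overflow caused by a small change of
the weights.

\begin{lemma}\label{lem:step}
Consider two states $\mathsf A=(v,\beta,s)$ and $\mathsf B=(v',\beta,s+2\tau)$. Put
$\Delta_j(Y)=\log(v_j'/v_j)+t_j^{\mathsf A}(Y)$. Suppose that
$\norm{\Delta(Y)}_\infty\le\omega^2$ for every $Y$ that is typical for $\mathsf A$.
Then
\[
  \E_{\mathsf B}V_{\mathsf B}^2\le
  \Lambda\,\E_{\mathsf A}\Big[\mathbf 1_{\rm typical}
   \Big(\sum_jM_j^{\mathsf A}\Delta_j^2+\theta V_{\mathsf A}^2\Big)\Big]+\negl ,
\]
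where the expectations are under the capped laws.
\end{lemma}

\begin{proof}
Fix a $Y$ that is typical for $\mathsf A$. At cap level $s+2\tau$, follow the weights
$v\,e^{-t^{\mathsf A}(Y)+\lambda\Delta}$ for $\lambda\in[0,1]$. This path ends at
$\mathsf B$. At $\lambda=0$ the choice $t=0$ satisfies \eqref{eq:kkt}, because it gives
$e^{x_j}=\ell_j^{\mathsf A}\le e^{s+\tau}$. So at $\lambda=0$ we have $V=0$,
$M=M^{\mathsf A}$, and $D=\ell^{\mathsf A}$.

Let $Q(\lambda)=\norm\Delta_{M(\lambda)}$, and let dots denote derivatives in
$\lambda$. Lemma~\ref{lem:sens} gives $\norm{\dot x}_M\le4Q/\omega$. Also
$|\dot M_j|\le M_j|\dot x_j|$, so
\[
  2Q\dot Q\le\norm\Delta_\infty\,Q\,\norm{\dot x}_M\le4\omega Q^2 .
\]
Hence $Q\le2Q(0)$ and $\norm{\dot x}_M\le\Lambda Q(0)$ along the whole path.
Integrating \eqref{eq:dV}, and integrating $\dot D_j=\ell_j\dot x_j$, we obtain
\[
  V_{\mathsf B}(Y)\le\Lambda Q(0),\qquad
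  \big|\sqrt\xi\,(D^{\mathsf B}-\ell^{\mathsf A})\big|\le\Lambda Q(0).
\]
Moreover $|\sqrt\xi\,(D^{\mathsf A}-\ell^{\mathsf A})|\le3|\sqrt\xi\,t^{\mathsf A}|
\le3V_{\mathsf A}$. By \eqref{eq:grad},
\[
  |\nabla\Phi_{\mathsf B}-\nabla\Phi_{\mathsf A}|^2
  =4\theta\sum_j\xi_j(D_j^{\mathsf B}-D_j^{\mathsf A})^2
  \le\Lambda\theta\,\big(Q(0)^2+V_{\mathsf A}^2\big).
\]
For atypical $Y$, both $V_{\mathsf B}^2$ and this squared difference are
$O(L^2)\sum_j\xi_j$. By Lemma~\ref{lem:reg}(2), such $Y$ contribute $\negl$ to
expectations under $\mathsf A$. Finally, $V_{\mathsf B}$ is
$\Lambda\sqrt\theta$-Lipschitz, so Fact~\ref{fact:slc}(2) gives
\[
  \E_{\mathsf B}V_{\mathsf B}^2\le2\E_{\mathsf A}V_{\mathsf B}^2
  +\Lambda\theta\,\E_{\mathsf A}|\nabla\Phi_{\mathsf B}-\nabla\Phi_{\mathsf A}|^2 .
\]
Substituting the two bounds above proves the lemma.
\end{proof}

The owner of $j$ stores $u_j\ge0$ and $\beta_j$, and always uses
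$v_j=w_je^{-u_j}$. Every update of $u_j$ is rounded down to a multiple of $2^{-L^2}$.
A post consists of $(j,w_j,u_j,N_j)$, which takes $O(L^2)$ bits.

\begin{algo}[Sampling from $\mu_{1+w}$]\label{alg}\leavevmode
\begin{enumerate}
\item Set $u_j=6L$ and $\beta_j=\beta_0$ for all $j$.
\item Repeat the following \emph{phase} $T=\lceil L^4/\delta\rceil$ times.
\begin{enumerate}
\item \emph{Release.} Clear all flags. Set $u_j\leftarrow(1-\delta)u_j$ for all $j$.
\item \emph{Repair.} For $i=1,\dots,8L$: draw $\hat Y$ for the state
$(v,\beta,2\tau i)$ by Lemma~\ref{lem:round}; flag each $j$ with
$x_j(\hat Y)\ge-2$; and set $u_j\leftarrow u_j+t_j(\hat Y)$ for all $j$.
\item \emph{Raise.} Multiply $\beta_j$ by $16$ for each flagged $j$.
\end{enumerate}
\item Draw $\hat Y$ for the state $(v,\beta,0)$. Output a sample from
$\mu_{1+W(\hat Y)}$.
\end{enumerate}
\end{algo}

Say that $j$ is \emph{lowered} in a phase if $t_j(\hat Y)>0$ in some repair step of
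that phase. Lowered elements are flagged. We always have $u_j\le6L$: just after $j$ is
lowered, $v_j\ge\beta_j\ell_j/R_j\ge\beta_0$. The initial pair $(v,\beta)$ is valid,
since $q_j(v)\le v_j\le e^{-5L}$.

In the analysis we assume that every $\hat Y$ is typical for its state. This fails
with probability $\negl$. Write $q_j^*=q_j(w)$ and $\Gamma=\sum_jq_j^*u_j$. The
algorithm knows neither.

\begin{proposition}\label{prop:phase}
If $(v,\beta)$ is valid at the start of a phase, then it is valid at the end. With
$\beta$ and $\Gamma$ measured at the start, the lowered elements have total budget at
most $\Lambda\delta^2\Gamma+\negl$. For every set $S$, the phase increases $\beta(S)$
by $O(L)\rk(S)$.
\end{proposition}

\begin{proof}
Let $\mathcal E_i=\E_\pi V^2$ for the state of the $i$th repair step.

\emph{The release.} Apply Lemma~\ref{lem:step} with $\mathsf A=(v,\beta,0)$. By
Lemma~\ref{lem:valid}, typical $Y$ have $t^{\mathsf A}=0$ and $V_{\mathsf A}=0$. So
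$0\le\Delta_j\le\delta u_j+\negl\le\omega^2$. By Lemma~\ref{lem:valid} and
\eqref{eq:exact}, $\E_{\mathsf A}[\mathbf 1_{\rm typical}M_j]\le q_j(v)+\negl$. Using
$u_j\le6L$ and Lemma~\ref{lem:compare}(1),
\[
  \mathcal E_1\le\Lambda\delta^2\sum_jq_j(v)u_j^2+\negl\le\Lambda\delta^2\Gamma+\negl .
\]

\emph{A repair step.} Fix $\hat Y$, and apply Lemma~\ref{lem:step} to the states of
steps $i$ and $i+1$. Up to rounding, $\Delta_j=t_j(Y)-t_j(\hat Y)$. For typical $Y$
this is at most $3\eta\le\omega^2$ in absolute value, and it is zero unless
$\bar x_j\ge s-\eta$. In the latter case $x_j(Y)-s+\tau\ge\tau/2$, so
$M_j\le12\tau^{-2}\xi_j(x_j-s+\tau)^2$. Hence $\sum_jM_j\Delta_j^2\le\Lambda\eta^2V^2$,
and
\[
  \mathcal E_{i+1}\le\Lambda(\eta^2+\theta)\mathcal E_i+\negl\le \mathcal E_i/e+\negl .
\]
An element lowered in step $i$ has $\bar x_j\ge s-\eta$. By Lemma~\ref{lem:reg}(4),
the lowered elements have total budget at most
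$32\tau^{-2}\sum_i\mathcal E_i\le\Lambda\delta^2\Gamma+\negl$.

\emph{Validity.} Since $\Gamma\le6Lm$, we have $\mathcal E_1\le e^{2L}$. Therefore
$\mathcal E_{8L}<\tau^2\beta_0/32$. By Lemma~\ref{lem:reg}(4), the last repair state has
$\bar x_j<s-\tau/2$ for all $j$. So the last step does not change $v$, and
Lemma~\ref{lem:cert} applies to its state. An unflagged $j$ has $\bar x_j<-2+\eta$, so
$q_j(v)\le\beta_j/e$. A flagged $j$ has $q_j(v)\le3\beta_j$ before the raise, and so
$q_j(v)\le\beta_j/e$ after it.

\emph{Budgets.} An element flagged in step $i$ has $\bar x_j\ge-3$ in that step. Apply
Lemma~\ref{lem:reg}(3) to each of the $8L$ steps.
\end{proof}

Initially $\beta(S)\le m\beta_0\le1$. So throughout the algorithm,
\begin{equation}\label{eq:budget}
  \beta(S)=O(LT)\,\rk(S)\qquad\text{for every set }S .
\end{equation}
In particular $\beta_j\le e^L$, as the definition of a state requires.

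\begin{proposition}\label{prop:progress}
After $T$ phases, $\Gamma=\negl$.
\end{proposition}

\begin{proof}
Let $n_j$ be the least integer $n\ge0$ with $16^n\beta_j\ge q_j^*$. It never increases,
and $n_j\le2L$. Consider the potential
\[
  \Psi=\sum_jq_j^*\,(u_j+6L\,n_j).
\]
At the start of a phase, $n_j\ge1$ implies $q_j(v)\le\beta_j/e<q_j^*/2$. By
Lemma~\ref{lem:compare}(3),
\[
  \Gamma\le\Psi\le\Gamma+12L^2\cdot6\Gamma\le73L^2\,\Gamma .
\]
The release decreases $\Psi$ by at least $\delta\Gamma$. The repair steps increase
$u_j$ only for lowered $j$, and by at most $6L$ in total. If such a $j$ has $n_j\ge1$,
the raise decreases $n_j$ by one, which pays for the increase. Otherwise
$q_j^*\le\beta_j$, and the cost is at most $6L\beta_j$. By
Proposition~\ref{prop:phase}, the phase changes $\Psi$ by at most
\[
  -\delta\Gamma+\Lambda\delta^2\Gamma+\negl
  \le-\tfrac\delta2\Gamma+\negl
  \le-\frac{\delta}{146L^2}\,\Psi+\negl .
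\]
Initially $\Psi\le e^{2L}$. After $\lceil L^4/\delta\rceil$ phases it is negligible.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:board}]
The final pair $(v,\beta)$ of Algorithm~\ref{alg} is valid. By
Lemmas~\ref{lem:round} and~\ref{lem:valid} and by \eqref{eq:exact}, the output is
within $\negl$ of $\mu_{1+v}$. By Proposition~\ref{prop:progress} and
Lemma~\ref{lem:compare}(2), it is within $\negl\le\varepsilon/2$ of $\mu_{1+w}$.

There are $8LT+1=L^{O(1)}$ rounds. By Lemma~\ref{lem:round} and \eqref{eq:budget}, the
posts of a round are independent given the past, and
\begin{equation}\label{eq:posts}
  \text{the expected number of posts from a set $S$ is at most }L^{O(1)}\rk(S).
\end{equation}
By a Chernoff bound, the total is $L^{O(1)}\rk(E)$ except with probability $\negl$. We
abort if this bound is exceeded.

For the second part, let $\hat p_j\le1$ be the overestimates. Take $v=w$ and
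$\beta_j=\beta_0\max(1,\lceil e\hat p_j/\beta_0\rceil)$. This pair is valid, and the
budgets sum to at most $eK+1$. Run only step 3 of the algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be the set of all $m_0=\binom n2$ pairs of nodes, and let
$K=\lceil m_0^2/\varepsilon\rceil$. Put $z_e=Kw_e$ for edges of $G$, and $z_e=1$ for
non-edges. We apply Theorem~\ref{thm:board} with private weights $z_e-1$, and output
the sampled edges of $G$. Here $L=O(\log(nU/\varepsilon))$.

\emph{Bases.} Let $g$ be the basis polynomial of $\mathcal M$. Suppose that the edges
of $G$ in a basis $X$ do not form a basis of the restriction. Then some edge of $G$ can
be exchanged for a non-edge in $X$, which multiplies the weight by at least $K$. This
map is at most $m_0^2$-to-one, so such $X$ have total probability at most
$\varepsilon$. Every basis of the restriction has the same number of completions by
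non-edges. So on the remaining event the output has the desired law.

\emph{Independent sets.} Let $g$ be the second polynomial of Fact~\ref{fact:lc}(2),
with each $z_e$ divided by $K$. The variables $y_i$ lie outside $E$ and have weight
$1$. Then $I$ has probability proportional to $\prod_{e\in I}(z_e/K)$. It contains a
non-edge with probability at most $m_0/K\le\varepsilon$, and otherwise it has the
desired law.

\emph{Simulation.} In both cases $\rk$ agrees on $E$ with the rank function of
$\mathcal M$. Both endpoints of an edge can act as its owner, and they make the same
decisions. By \eqref{eq:posts} and sparsity, Lemma~\ref{lem:send} applies to each
blackboard round with some $A=\rho L^{O(1)}$, $A\ge L^2$. So each blackboard round takes
$\rho L^{O(1)}$ BCC rounds, except with probability $\negl$, in which case we abort.

\emph{Public coins.} We remove these as in Newman's argument \cite{New}. There are
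$2^{O(n^2L)}$ inputs and $2^{O(\rho nL)}$ possible outputs. Draw a list of
$2^{O(\rho nL)}$ independent values of the public coins. Apply Hoeffding's inequality,
with a union bound over all inputs and all sets of outputs. It shows that for some
list, using a uniformly random member changes every output distribution by at most
$\varepsilon$. Fix that list. The nodes choose a member by broadcasting $O(\rho L)$
random bits each.

The total error is $O(\varepsilon)$. Rescaling $\varepsilon$ completes the proof.
\end{proof}

\end{document}
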